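\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\SGdim}{SG\text{-}dim}

\begin{document}

\title{Short proofs for the Sylvester--Gallai dimension of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir recently introduced the Sylvester--Gallai dimension of a graph. He bounded it from below for bounded degree, sparse and minor-free graphs, and from above for random graphs. We give simpler proofs of all four theorems. The three lower bounds follow from one inequality, and the upper bound follows from a second inequality and a union bound. Two of the statements become stronger: the linear lower bound needs only an excluded topological minor, and the random $D$-out graph has dimension at most $\max\{2,O(n/D^2)\}$ for every $D$, with no logarithmic factors.
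\end{abstract}

\section{Introduction}\label{sec:intro}

Given a finite set $P\subset\R^d$, call a line \emph{special} if three or more points of $P$ lie on it. By the Sylvester--Gallai theorem, a set in which every pair spans a special line is collinear. Dvir~\cite{Dvir} asked how large the dimension can be when this is required only of the pairs that form the edges of a graph.

\begin{define}[Sylvester--Gallai dimension~\cite{Dvir}]
Let $G$ be a simple graph with $n\geq3$ vertices. A \emph{realization} of $G$ places its vertices at distinct points of some $\R^d$ so that the two ends of each edge span a special line of the resulting point set. We write $\SGdim(G)$ for the largest affine dimension of a realization.
\end{define}

Putting all vertices on one line shows that $\SGdim(G)\geq1$. In the other direction, the design-matrix method of~\cite{BDWY,DSW} gives $\SGdim(G)=O(n/D)$ for graphs of minimum degree $D$. The paper~\cite{Dvir} has four main theorems, and our purpose is to prove each of them by a shorter route.

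\subsection{Our results}

The first two statements are Theorems 1.3 and 1.4 of~\cite{Dvir}. Throughout, $D\geq1$ is an integer and $G$ has $n\geq3$ vertices.

\begin{thm}[Bounded maximum degree]\label{thm:max}
If all degrees in $G$ are at most $D$, then $\SGdim(G)\geq n/(32D^3)$.
\end{thm}

\begin{thm}[Bounded average degree]\label{thm:avg}
If the average degree of $G$ is at most $D$, then $\SGdim(G)=\Omega_D(n^{1/D})$.
\end{thm}

The third contains Theorem 1.5 of~\cite{Dvir}, because an $H$-minor-free graph has no subdivision of $K_t$ for $t=|V(H)|$.

\begin{thm}[Excluded minor or subdivision]\label{thm:minor}
If $G$ contains no subdivision of $K_t$, then $\SGdim(G)=\Omega_t(n)$. In particular, $\SGdim(G)=\Omega_H(n)$ for $H$-minor-free $G$.
\end{thm}

For the fourth, let each $i\in[n]$ independently pick a uniform $D$-subset $N^+(i)$ of $[n]\setminus\{i\}$. Joining every $i$ to the members of $N^+(i)$ gives the undirected graph $\widehat G_{n,D}$.

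\begin{thm}[Random graphs]\label{thm:random}
There is an absolute constant $A$ such that, for all large $n$ and all $1\leq D\leq n-1$, with probability at least $1-n^{-n}$,
\[
\SGdim(\widehat G_{n,D})\leq\max\left\{2,\frac{An}{D^2}\right\}.
\]
\end{thm}

Theorem 1.7 of~\cite{Dvir} is the bound $\max\{2,\lceil An\log n/(D^2\log(D/\log n))\rceil\}$ for $D\geq K\log n$, where $K>1$ is a constant and logarithms are to base $2$. It follows from Theorem~\ref{thm:random}, since $0<\log(D/\log n)\leq\log n$ in that range.

\subsection{Proof overview}

\paragraph{Lower bounds.}
We keep Dvir's picture of a book. Most vertices go on a line, the spine, and blocks of an independent set go on planes through the spine, each plane adding a dimension. The use of projected cubes, and of secants between homothetic copies, is also his. We need just one kind of page, made of two cubes, and it yields a single inequality (Lemma~\ref{lem:book}). Roughly, if the neighborhoods of a low-degree independent set $X$ are disjoint outside a set $B$, then
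\[
|X|\lesssim\SGdim(G)+(\text{the number of ways in which these neighborhoods meet }B).
\]
Theorem~\ref{thm:max} is the case $B=\emptyset$. Theorem~\ref{thm:avg} uses the inequality twice, with $B$ the core of a sunflower and with $B=V(G)$.

The largest saving is in Theorem~\ref{thm:minor}. The proof in~\cite{Dvir} uses the separator theorem to obtain an $r$-division, and then extracts a sunflower from each large region. We need none of these steps. Starting from $B=\emptyset$, we repeatedly take a maximal $X$ and add its neighbors to $B$. The inequality keeps $|X|$ and $|B|$ at $O(\SGdim(G))$, yet after a bounded number of rounds $X$ has linear size. Such repeated packing goes back to the proof of the sunflower lemma~\cite{ER}. Dvo\v{r}\'ak and Mnich~\cite{DM} prove a closely related statement, that sparse graphs have linear-size scattered sets after the removal of proportionally few vertices.

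\paragraph{The upper bound.}
As in~\cite{Dvir}, we take a union bound over the collinearity patterns of $n$ points. There, the probability of a pattern is estimated by cases, according to whether some plane holds most of the points. The estimate uses design-matrix rank bounds, a relative Sylvester--Gallai lemma, and de Zeeuw's theorem on ordinary lines in space~\cite{dZ}, which itself rests on Beck's theorem. We replace all of this with one inequality, proved from scratch, in which each point contributes separately (Proposition~\ref{prop:local}).

Its proof adapts the matrix scaling argument of~\cite{BDWY,DSW}, and the constant $4$ that appears in it is the one found in~\cite{DGOS}. Kroeker and Lund~\cite{KL} also estimate inner products of normalized point vectors, and they handle the borderline dimension three with fourth moments. For us the pigeonhole principle is enough at that step.

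Three classical results are used without proof, each stated where it is needed: the sunflower lemma, Mader's theorem on subdivisions, and a bound on the number of zero patterns of polynomials.

\subsection{Paper organization}

The book inequality is in Section~\ref{sec:geometry}. We deduce Theorems~\ref{thm:max} and~\ref{thm:avg} in Section~\ref{sec:sparse} and Theorem~\ref{thm:minor} in Section~\ref{sec:minor}. Section~\ref{sec:random}, on Theorem~\ref{thm:random}, can be read independently.

\section{The geometric construction}\label{sec:geometry}

\subsection{One page}

A \emph{direction} is a one-dimensional subspace of $\R^2$. A point $z$ of a set $Z\subset\R^2$ \emph{sees} a direction if that direction is spanned by $z-z'$ for some $z'\in Z\setminus\{z\}$.

\begin{lem}[Two cubes]\label{lem:page}
Let $a$ be an integer with $2^a\geq2D$. Let $K$ and $F$ be finite sets of directions, with $|K|\leq a$. There are a set $Z\subset\R^2$ of $2^{a+1}$ points and pairwise disjoint sets $W_z$ $(z\in Z)$, each consisting of $D$ directions outside $F$, such that every $z\in Z$ sees all of $K\cup W_z$.
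\end{lem}

\begin{proof}
Take vectors $u_1,\ldots,u_a$ with $\|u_j\|=2^j$ whose directions include $K$. Let $Q$ be the set of their subset sums, and let $Q'=2^aQ$. The differences $q-q'$, with $q\in Q$ and $q'\in Q'$, are the subset sums of $2a$ vectors of lengths $2,4,\ldots,2^{2a}$. Each of these vectors is longer than all the shorter ones combined, so there are $4^a$ distinct differences, and $|Q|=|Q'|=2^a$.

Choose a point $t$ that is on no line through two of the differences, and on no line through one of them with direction in $F$. Then the $4^a$ vectors $q-q'-t$ are nonzero and have distinct directions outside $F$. Put $Z=Q\sqcup(Q'+t)$.

Every point sees all of $K$ within its own cube. Index each of the two cubes by the residues modulo $2^a$. Give the direction joining point $i$ of the first cube to point $j$ of the second to the former point if $j-i\in\{1,\ldots,D\}$, and to the latter if $j-i\in\{D+1,\ldots,2D\}$. Let $W_z$ consist of the $D$ directions given to $z$.
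\end{proof}

\subsection{The book inequality}

For $X,B\subseteq V(G)$, write $N(X)=\bigcup_{x\in X}N(x)$. The \emph{trace} of a vertex $x$ on $B$ is $N(x)\cap B$, and $\tau(X,B)$ is the number of distinct traces of vertices of $X$. We say that $X$ is \emph{$B$-separated} if the sets $N(x)\setminus B$, $x\in X$, are pairwise disjoint.

\begin{lem}[Book inequality]\label{lem:book}
Let $X$ be a $B$-separated independent set of vertices of degree at most $D$. Let $a$ be an integer such that $2^a\geq2D$ and $|N(x)\cap B|\leq a$ for all $x\in X$. Then
\[
|X|\leq2^{a+1}\bigl(\SGdim(G)+\tau(X,B)\bigr).
\]
\end{lem}

\begin{proof}
Group the vertices of $X$ by trace. Cut each group into blocks of size $2^{a+1}$, leaving a remainder smaller than a block. If the blocks are $X_1,\ldots,X_p$, then $|X|\leq2^{a+1}(p+\tau(X,B))$. It remains to show that $\SGdim(G)\geq p$, and we may assume $p\geq2$.

Call the vertices outside $X_1\cup\cdots\cup X_{p-1}$ \emph{spine vertices}. They include $N(X)$, by independence, and the block $X_p$, so there are at least four of them. We give them distinct directions as follows. Start with arbitrary distinct directions on $B\cap N(X)$. For $i=1,\ldots,p-1$ in turn, apply Lemma~\ref{lem:page}, with $K$ the directions of the common trace of $X_i$ and $F$ all directions used so far. Identify $X_i$ with the resulting set $Z$, and for each $z\in X_i$ give the vertices of $N(z)\setminus B$ distinct directions from $W_z$. As $X$ is $B$-separated, no vertex is treated twice. Finally, give new directions to the remaining spine vertices.

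Let $e_1,\ldots,e_{p-1}$ be a basis of $\R^{p-1}$. In $\R^2\times\R^{p-1}$, represent a spine vertex by $(u,0)$, where $u$ spans its direction, and represent $z\in X_i$, for $i<p$, by $(z,e_i)$. These vectors are pairwise non-proportional and span the whole space. Divide each by its value under a linear functional that vanishes on none of them. This gives $n$ distinct points of affine dimension $p$, in which linearly dependent triples have become collinear.

The spine vertices lie on one line, so every edge between two of them spans a special line. Any other edge joins some $z\in X_i$ to a spine vertex whose direction $z$ sees. Its line therefore contains a second point of $X_i$.
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

In this section and the next, $s=\SGdim(G)\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $X$ be a maximal set of vertices at pairwise distance at least three. A ball of radius two has at most $D^2+1$ vertices, so $|X|\geq n/(2D^2)$. Lemma~\ref{lem:book}, with $B=\emptyset$ and $a=\lceil\log_2(2D)\rceil$, gives $|X|\leq8D(s+1)\leq16Ds$.
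\end{proof}

Now suppose that $G$ has average degree at most $D$. At most $Dn/(D+1)$ vertices have degree $D+1$ or more. Choosing greedily among the others, as in~\cite{Dvir}, we get
\begin{equation}\label{eq:Y}
\text{an independent set $Y$ with all degrees at most $D$ and }|Y|\geq\frac{n}{(D+1)^2}.
\end{equation}
Put $R=2^{D+1}$. Since $2^D\geq2D$, we may take $a=D$ in Lemma~\ref{lem:book}. Thus, for every $B\subseteq V(G)$,
\begin{equation}\label{eq:key}
|X|\leq R\bigl(s+\tau(X,B)\bigr)\qquad\text{whenever $X\subseteq Y$ is $B$-separated.}
\end{equation}

A \emph{sunflower} with \emph{core} $B$ is a family of sets that all contain $B$ and are pairwise disjoint outside it.

\begin{lem}[Sunflower lemma~\cite{ER}]\label{lem:sunflower}
A family of distinct $j$-element sets in which every sunflower has at most $k$ members, where $k\geq1$, has size at most $j!\,k^j$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
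If the neighborhoods of a set $X\subseteq Y$ form a sunflower with core $B$, then $X$ is $B$-separated and has a single trace. By~\eqref{eq:key}, $|X|\leq k:=R(s+1)$. Lemma~\ref{lem:sunflower} now bounds the number of distinct neighborhoods of vertices of $Y$:
\[
\tau(Y,V(G))\leq\sum_{j=0}^Dj!\,k^j=O_D(s^D).
\]
The set $Y$ is trivially $V(G)$-separated, so a second use of~\eqref{eq:key} gives $|Y|=O_D(s^D)$. Now apply~\eqref{eq:Y}.
\end{proof}

\section{Graphs with an excluded minor}\label{sec:minor}

\subsection{Preliminaries}

\begin{thm}[Mader~\cite{Mader}]\label{thm:mader}
For every $t$ there is an integer $D\geq1$ such that every graph of average degree greater than $D$ contains a subdivision of $K_t$.
\end{thm}

Fix $t$, this $D$, and a graph $G$ with no subdivision of $K_t$. Then $G$ has average degree at most $D$, so we have $Y$ and $R$ satisfying~\eqref{eq:Y} and~\eqref{eq:key}. The next lemma is proved by a standard argument; see~\cite{RW} and~\cite[Lemma 4.3]{Dvir}.

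\begin{lem}[Few traces]\label{lem:traces}
If $B\subseteq V(G)\setminus Y$, then $\tau(Y,B)\leq R|B|+1$.
\end{lem}

\begin{proof}
Start with the edgeless graph $J$ on $B$ and go through the vertices $y\in Y$ one at a time. If $y$ has two neighbors in $B$ that are not yet adjacent in $J$, add one such pair to $J$ as an edge and mark $y$. At the end, the trace of every unmarked vertex is a clique of $J$, possibly empty.

The marked vertices form a subdivision of $J$ inside $G$. Hence $J$ has no subdivision of $K_t$, and all its subgraphs have average degree at most $D$. In particular, at most $D|B|/2\leq2^D|B|$ vertices are marked. Moreover, $B$ can be ordered so that each vertex has at most $D$ later neighbors in $J$. Counting cliques by their first vertex, we find at most $2^D|B|$ nonempty ones. Altogether there are at most $2^{D+1}|B|+1$ traces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minor}}

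Put $B_0=\emptyset$. For $i=0,\ldots,D$, let $X_i$ be a maximal $B_i$-separated subset of $Y$, and put $B_{i+1}=B_i\cup N(X_i)$. All the $B_i$ avoid $Y$, since $Y$ is independent.

If $y\in Y$ has a neighbor outside $B_i$, then some such neighbor lies in $N(X_i)$. This is clear for $y\in X_i$, and otherwise it follows from maximality. So the number of neighbors of $y$ outside $B_i$ drops in every round until it reaches zero. Hence $N(Y)\subseteq B_D$, and therefore $X_D=Y$.

On the other hand, \eqref{eq:key} and Lemma~\ref{lem:traces} give
\[
|X_i|\leq R\bigl(s+1+R|B_i|\bigr)\leq R^2\bigl(s+|B_i|\bigr).
\]
Since $|B_{i+1}|\leq|B_i|+D|X_i|$, the quantity $s+|B_i|$ grows by a factor of at most $1+DR^2$ per round. We conclude that
\[
\frac{n}{(D+1)^2}\leq|Y|=|X_D|\leq R^2(1+DR^2)^D\,s,
\]
where $D$ and $R$ depend only on $t$.\qed

\section{Random graphs}\label{sec:random}

\subsection{A pointwise Sylvester--Gallai bound}

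Let $p_1,\ldots,p_n$ be distinct points that affinely span $\R^d$. Let $S_i$ be the set of $j\neq i$ for which the line $p_ip_j$ is special, and put $\sigma_i=|S_i|+1\leq n$. Our goal in this subsection is the following inequality.

\begin{prop}\label{prop:local}
There is an absolute constant $c>0$ such that, whenever $d\geq3$,
\[
\sum_{i=1}^n\left(\frac1{\sigma_i}-\frac1n\right)\geq cd.
\]
\end{prop}

Below, $T$ ranges over the three-element subsets of $[n]$ that index collinear points. Give $T$ the weight $w_T=1/(m-2)$, where $m$ is the number of points on its line. For each $j\in S_i$, the triples containing both $i$ and $j$ then have total weight one. So, for fixed $i$ and any function $f$,
\begin{equation}\label{eq:weights}
\sum_{T=\{i,j,k\}}w_T\bigl(f(j)+f(k)\bigr)=\sum_{j\in S_i}f(j),
\qquad\text{and in particular}\qquad
\sum_{T\ni i}w_T=\frac{|S_i|}2.
\end{equation}

We first rescale the points so that each one takes, on average, a third of every linear relation in which it appears.

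\begin{lem}[Scaling]\label{lem:scaling}
There are nonzero vectors $v_1,\ldots,v_n\in\R^{d+1}$ with $\sum_iv_iv_i^{\top}=I$, and real numbers $a_{T,i}$ $(i\in T)$, such that for every $T$ and every $i$, respectively,
\[
\sum_{j\in T}a_{T,j}v_j=0,\quad\sum_{j\in T}a_{T,j}^2=1,
\qquad\text{and}\qquad
\sum_{T\ni i}w_Ta_{T,i}^2=\frac{|S_i|}6.
\]
\end{lem}

\begin{proof}
Put $u_i=(p_i,1)$. Every $T$ has a relation $\sum_{j\in T}b_{T,j}u_j=0$, whose three coefficients are nonzero because the points are distinct. For $x\in\R^n$ define
\[
a_{T,i}=\frac{b_{T,i}e^{x_i}}{\bigl(\sum_{j\in T}b_{T,j}^2e^{2x_j}\bigr)^{1/2}},
\qquad
\Phi(x)=\sum_Tw_T\sum_{i\in T}\ln|a_{T,i}|.
\]
The $a_{T,i}$ are the coefficients of a relation of norm one among the vectors $e^{-x_i}u_i$.

The function $\Phi$ depends only, and continuously, on the vector of differences $(x_i-x_j)_{i\in[n],\,j\in S_i}$, which ranges over a linear space. All terms of $\Phi$ are at most zero, and $|a_{T,i}|\leq|b_{T,i}/b_{T,j}|\,e^{x_i-x_j}$ for $i,j\in T$. Hence $\Phi\to-\infty$ as the vector of differences tends to infinity, and $\Phi$ attains a maximum. At a maximizer $x$,
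\[
0=\frac{\partial\Phi}{\partial x_i}=\sum_{T\ni i}w_T\bigl(1-3a_{T,i}^2\bigr),
\]
which by~\eqref{eq:weights} is the last identity of the lemma. Finally, the $u_i$ span $\R^{d+1}$, so $M=\sum_ie^{-2x_i}u_iu_i^{\top}$ is positive definite. Take $v_i=M^{-1/2}e^{-x_i}u_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take the vectors of Lemma~\ref{lem:scaling} and put $r_{ij}=\langle v_i,v_j\rangle^2/\|v_i\|^4$. The identity $\sum_iv_iv_i^{\top}=I$ gives
\begin{equation}\label{eq:isotropy}
\sum_{i=1}^n\|v_i\|^2=d+1,\qquad\sum_{j=1}^nr_{ij}=\frac1{\|v_i\|^2}.
\end{equation}
Let $g_i$ be the number of $j\in[n]$ with $r_{ij}\geq4/5$. Let $h(r)=4r$ for $0\leq r<4/5$, and $h(r)=4r-1/10$ for $r\geq4/5$. (The correction $1/10$ and the numbers $g_i$ matter only when $d=3$.)

Fix $i$ and a triple $T=\{i,j,k\}$, and write $\rho=r_{ij}+r_{ik}$. Taking the inner product of the relation for $T$ with $v_i$ and applying Cauchy--Schwarz, we get $a_{T,i}^2\leq(1-a_{T,i}^2)\rho$. Therefore
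\[
9a_{T,i}^2\leq\frac{9\rho}{1+\rho}=1+4\rho-\frac{(2\rho-1)^2}{1+\rho}\leq1+h(r_{ij})+h(r_{ik}),
\]
where the last step holds because the subtracted term is nonnegative, and is at least $1/5$ when $\rho\geq4/5$. Sum over $T\ni i$ with weights $w_T$. By Lemma~\ref{lem:scaling} and~\eqref{eq:weights}, the result is
$\frac32|S_i|\leq\frac12|S_i|+\sum_{j\in S_i}h(r_{ij})$.
Since $h\geq0$ and $h(r_{ii})=h(1)\geq1$, it follows from~\eqref{eq:isotropy} that
\[
\sigma_i\leq\sum_{j=1}^nh(r_{ij})=\frac4{\|v_i\|^2}-\frac{g_i}{10}.
\]
As $\sigma_i,g_i\leq n$, this gives
\[
\frac{\|v_i\|^2}4\leq\frac1{\sigma_i+g_i/10}\leq\frac1{\sigma_i}-\frac{g_i}{11n^2}.
\]
Summing over $i$ and using~\eqref{eq:isotropy} again,
\begin{equation}\label{eq:master}
\sum_{i=1}^n\left(\frac1{\sigma_i}-\frac1n\right)\geq\frac{d-3}4+\frac1{11n^2}\sum_{i=1}^ng_i.
\end{equation}

For $d\geq4$ the right-hand side is at least $d/16$. For $d=3$, partition the unit sphere of $\R^4$ into a constant number $C$ of cells, so that any two vectors in a cell have inner product at least $9/10$. At least $n^2/C$ ordered pairs $(i,j)\in[n]^2$ have $v_i/\|v_i\|$ and $v_j/\|v_j\|$ in the same cell. At least half of these pairs satisfy $\|v_j\|\geq\|v_i\|$, and then $r_{ij}\geq(9/10)^2>4/5$. So $\sum_ig_i\geq n^2/(2C)$, and the right-hand side of~\eqref{eq:master} is at least $1/(22C)$. We may take $c=1/(66C)$.
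\end{proof}

\subsection{The number of patterns}

The \emph{pattern} of a list of $n$ distinct points is the family of index triples of collinear points. It determines all the sets $S_i$. We count patterns in the same way as~\cite{Dvir}.

\begin{prop}[R\'onyai, Babai and Ganapathy~\cite{RBG}]\label{prop:rbg}
Let $f_1,\ldots,f_m$ be real polynomials in $k$ variables whose degrees sum to $\Delta$. As $x$ ranges over $\R^k$, the set $\{j:f_j(x)=0\}$ takes at most $\binom{\Delta+k}{k}\leq(\Delta+1)^k$ values.
\end{prop}

A generic linear map to $\R^2$ keeps the points distinct and preserves their pattern. In the plane, a triple is collinear exactly when a certain quadratic polynomial in the $2n$ coordinates vanishes. The number of patterns, over all ambient dimensions together, is therefore at most
\[
\left(2\binom n3+1\right)^{2n}\leq n^{6n}.
\]

\subsection{Proof of Theorem~\ref{thm:random}}

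A configuration realizes $\widehat G_{n,D}$ only if $N^+(i)\subseteq S_i$ for all $i$. For a fixed pattern, this event has probability
\[
\prod_{i=1}^n\frac{\binom{\sigma_i-1}{D}}{\binom{n-1}{D}}\leq\prod_{i=1}^n\left(\frac{\sigma_i}n\right)^D.
\]
Take a union bound over the patterns for which the right-hand side is below $n^{-7n}$. It shows that, with probability at least $1-n^{-n}$, every realization of $\widehat G_{n,D}$ satisfies
\begin{equation}\label{eq:entropy}
\sum_{i=1}^n\ln\frac n{\sigma_i}\leq\frac{7n\ln n}D.
\end{equation}

Suppose that this happens, and consider a realization of affine dimension $d\geq3$. Put $D_0=\min\{D,n^{2/3}\}$. Since $N^+(i)\subseteq S_i$, we have $D_0\leq\sigma_i\leq n$. By convexity, $(e^u-1)/u$ is increasing for $u>0$. Comparing $u=\ln(n/\sigma_i)$ with $u=\ln(n/D_0)\geq\frac13\ln n$ gives
\[
\frac1{\sigma_i}-\frac1n\leq\left(\frac1{D_0}-\frac1n\right)\frac{\ln(n/\sigma_i)}{\ln(n/D_0)}\leq\frac{3\ln(n/\sigma_i)}{D_0\ln n},
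\]
which also holds when $\sigma_i=n$. Summing over $i$, Proposition~\ref{prop:local} and~\eqref{eq:entropy} yield
\[
cd\leq\frac{21n}{DD_0}.
\]
If $D>n^{2/3}$, the right-hand side is at most $21n^{-1/3}$, which is less than $3c$ for large $n$, a contradiction. Hence $D_0=D$ and $d\leq21n/(cD^2)$. The theorem follows with $A=21/c$.\qed

\end{document}
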